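\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Ri{\mathbb{R}\cup \{+\infty\}}
\def\dom{\mathrm{dom}\,}
\def\plr{\mathrm{plr}}

\title{Subdifferential determination of primal lower regular functions
by finite descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Ivanov, Konstantinov and Zlateva
that on a Banach space a primal lower regular function is locally
determined, up to a constant, by its subdifferential. The radius we obtain
is optimal.

The main step is a finite descent, produced by applying Ekeland's principle
to an exponential.
\end{abstract}

\section{Introduction}\label{sec:intro}

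Primal lower regular (or primal lower nice) functions satisfy the subgradient
inequality of convex analysis up to a quadratic error, whose coefficient may
grow linearly with the subgradient. The class goes back to
R.~Poliquin~\cite{poliq} and is treated at length in
\cite[Chapter~11]{thibault-book}. Poliquin proved that in finite dimensions
two such functions with the same subdifferential near a point differ by a
constant near that point. The Hilbert space case is due to L.~Thibault and
D.~Zagrodny~\cite{TZ}, see also~\cite{BTZ}, and the Banach space case to
M.~Ivanov, M.~Konstantinov and N.~Zlateva~\cite{IKZ}.

The proof in \cite{IKZ}, the only one we know for Banach spaces, perturbs one
of the functions so that it has a sharp minimum and descends to that minimum
along an orbit. The orbit may be infinite and the slope may grow along it.
Controlling it takes a second order estimate for the slope, a discrete
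Gronwall inequality, lower semicontinuity of the slope, continuity of both
functions along orbits, and a variant of the Long Orbit or Empty Value
principle.

None of this is needed if, in order to descend along a function $F$, one
applies Ekeland's principle to $e^{\alpha F}$. Taking logarithms in Ekeland's
inequality produces a quadratic gain, which absorbs the quadratic error. At
the same time the slope of $e^{\alpha F}$ decreases geometrically, so the
descent stops after finitely many steps. We also do without the sharp minimum:
we add $k\|\cdot\|$ to both functions and let $k\to\infty$. The only results
used without proof are Ekeland's principle and the standard rules for the
subdifferential of a sum at a minimum.

Several ingredients are borrowed. From \cite{IKZ} we take the reduction to
slopes, the mixed inequality \eqref{eq:mixed} below, and the localization by a
multiple of the norm and a sublevel set. Theorem~\ref{thm:slope} is modelled
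on a result of Ivanov and Zlateva~\cite{IZ} for the global slope of
\cite{TZgs}, where there is no quadratic error. The factor $\theta<1$, the
choice of Ekeland's parameter below the current slope and the density argument
all appear in~\cite{IZ}. For comparison by local slopes under continuity
assumptions see \cite{DLS,DS,IZ}. An exponential change of the unknown
function is itself an old device, familiar from the Kru\v{z}kov transform for
Hamilton-Jacobi equations. We have not seen it used for the present purpose.

We keep the notation of \cite{IKZ}. Thus $B^\circ(\bar x;\delta)$ is an open
ball and $\partial$ is the Clarke-Rockafellar subdifferential.

\begin{dfn}[\cite{IKZ}, cf. \cite{thibault-book}, Definition~11.1]
For a proper lower semicontinuous function $f:E\to\Ri$ on a Banach space $E$
and $c,\delta>0$, the notation $\bar x\in\plr_{c,\delta}f$ means that
\begin{equation}\label{eq:plr}
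    f(y)\ge f(x)+p(y-x)-c(1+\|p\|)\|y-x\|^2
\end{equation}
whenever $x,y\in B^\circ(\bar x;\delta)$ and $p\in\partial f(x)$. In this case
$f$ is \emph{primal lower regular at} $\bar x$.
\end{dfn}

\begin{thm}\label{thm:main}
Suppose that $f,g:E\to\Ri$ are proper lower semicontinuous functions on a
Banach space $E$, that $c,\delta>0$, and that
$$
    \bar x\in\plr_{c,\delta}f\cap\plr_{c,\delta}g\cap\dom f,\qquad
    \partial f=\partial g\ \text{ on }B^\circ(\bar x;\delta).
$$
Then for some $a\in\R$
$$
    f(x)=g(x)+a,\quad\forall x\in B^\circ(\bar x;\rho),
    \qquad\text{where }\rho:=\min\{\delta,1/c\}.
$$
\end{thm}

The main theorem of \cite{IKZ} is this statement with the smaller radius
$\min\{\delta/2,1/(18c)\}$. The radius $\rho$ cannot be increased, see
Remark~\ref{rem:sharp}.

Section~\ref{sec:slopes} contains the descent argument, which is purely
metric. Section~\ref{sec:clarke} records the one fact about subdifferentials
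that we need, and Section~\ref{sec:plr} derives Theorem~\ref{thm:main}.

\section{Slope comparison}\label{sec:slopes}

In this section $(X,d)$ is a nonempty complete metric space. For $F:X\to\Ri$
and $x\in\dom F$, the \emph{local slope} \cite{GMT} is
$$
    |\nabla F|(x):=\limsup_{y\to x,\ y\neq x}
    \frac{\max\{F(x)-F(y),0\}}{d(x,y)},
$$
with the value $0$ if $x$ is isolated. If $t>|\nabla F|(x)$, then
$F+t\,d(\cdot,x)$ has a local minimum at $x$.

\begin{thm}[Ekeland \cite{eke}]\label{thm:eke}
Let $F:X\to\Ri$ be lower semicontinuous and bounded below. Given $x\in\dom F$
and $\lambda>0$, there is a point $y$ which minimizes
$F+\lambda d(\cdot,y)$, so that $|\nabla F|(y)\le\lambda$, and satisfies
$$
    F(y)\le F(x)-\lambda d(x,y).
$$
\end{thm}

Here $d(x,y)\le(F(x)-\inf F)/\lambda$. Hence, taking $\lambda=1,2,\ldots$, we
obtain points $x_n$ with
\begin{equation}\label{eq:dense}
    x_n\to x,\qquad F(x_n)\le F(x),\qquad |\nabla F|(x_n)<\infty.
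\end{equation}

\begin{thm}\label{thm:slope}
Let $F:X\to[0,\infty)$ and $G:X\to\Ri$ be lower semicontinuous, and let $C>0$.
Suppose that whenever $s:=|\nabla F|(x)$ is finite, $G(x)$ is finite and
\begin{equation}\label{eq:mixed}
    G(x)-G(y)\le s\,d(x,y)+C(1+s)\,d(x,y)^2,\quad\forall y\in X.
\end{equation}
Then
$$
    \inf_X(F-G)=\inf_W(F-G),\qquad\text{where }
    W:=\{w\in X:\ |\nabla F|(w)\le1\}.
$$
\end{thm}

\begin{proof}
Put $\mu:=\inf_W(F-G)$. We have to show that $F-G\ge\mu$ on $X$. Fix
$\theta\in(0,1)$ and set
$$
    \alpha:=4C/\theta,\qquad \Phi:=e^{\alpha F}.
$$
The function $\Phi$ is lower semicontinuous, $\Phi\ge1$, and
\begin{equation}\label{eq:chain}
    |\nabla\Phi|=\alpha\Phi\,|\nabla F|.
\end{equation}
Indeed, only points $y$ with $F(y)<F(x)$ contribute to the two slopes at $x$.
As such points tend to $x$, lower semicontinuity forces $F(y)\to F(x)$, and so
$(\Phi(x)-\Phi(y))/(F(x)-F(y))\to\alpha\Phi(x)$.

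Consider a point $x$ with $1<s:=|\nabla F|(x)<\infty$. Apply
Theorem~\ref{thm:eke} to $\Phi$ at $x$ with
$\lambda:=\theta|\nabla\Phi|(x)=\alpha\theta s\Phi(x)$. We get a point $y$, at
distance $\ell:=d(x,y)$, such that
$$
    |\nabla\Phi|(y)\le\theta|\nabla\Phi|(x),\qquad
    0<\frac{\Phi(y)}{\Phi(x)}\le1-\alpha\theta s\ell.
$$
In particular $|\nabla F|(y)$ is finite, hence so is $G(y)$. Take logarithms
in the last inequality and use $-\ln(1-t)\ge t+t^2/2$ for $t\in[0,1)$. Since
$2s^2\ge1+s$, it follows from \eqref{eq:mixed} that
$$
    F(x)-F(y)\ge\theta s\ell+\frac{\alpha\theta^2s^2\ell^2}{2}
    =\theta\left(s\ell+2Cs^2\ell^2\right)\ge\theta\,(G(x)-G(y)).
$$
So the step from $x$ to $y$ multiplies $|\nabla\Phi|$ by at most $\theta$ and
does not increase $F-\theta G$.

Now start at any $x$ with $|\nabla F|(x)<\infty$ and repeat this step as long
as the current point is outside $W$. By \eqref{eq:chain} we have
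$|\nabla\Phi|>\alpha$ outside $W$, so after finitely many steps (possibly none)
we reach some $w\in W$. As $F(w)\ge0$,
$$
    F(x)-\theta G(x)\ge F(w)-\theta G(w)\ge\theta\,(F(w)-G(w))\ge\theta\mu.
$$
Letting $\theta\to1$ gives $F(x)-G(x)\ge\mu$.

Finally, for an arbitrary $x\in X$ take $x_n$ as in \eqref{eq:dense}. Then
$F(x)-G(x_n)\ge F(x_n)-G(x_n)\ge\mu$, and the lower semicontinuity of $G$
yields $F(x)-G(x)\ge\mu$.
\end{proof}

\section{Clarke-Rockafellar subgradients}\label{sec:clarke}

From now on $E$ is a Banach space and $B_E$ is its closed unit ball. Let
$f:E\to\Ri$ be proper and lower semicontinuous. For $x\in\dom f$ the set
$\partial f(x)$ consists of those $p\in E^*$ for which $(p,-1)$ is a Clarke
normal to the epigraph of $f$ at $(x,f(x))$. Outside $\dom f$ it is empty. For
convex functions $\partial$ is the subdifferential of convex analysis.

We use Fermat's rule and the sum rule in the following form, see
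\cite[Section~2.9]{clarke} or \cite[Theorem~2.98]{thibault-book}: if
$h_1,h_2:E\to\R$ are convex and Lipschitz, and $f+h_1+h_2$ has a local minimum
at $x\in\dom f$, then
\begin{equation}\label{eq:sum}
    0\in\partial f(x)+\partial h_1(x)+\partial h_2(x).
\end{equation}

\begin{lemm}\label{lem:subgr}
Let $h:E\to\R$ be convex and Lipschitz, let $x\in\dom f$, and let
$t>|\nabla(f+h)|(x)$ be a real number. Then $\|p+q\|\le t$ for some
$p\in\partial f(x)$ and $q\in\partial h(x)$.
\end{lemm}

\begin{proof}
Apply \eqref{eq:sum} with $h_1=h$ and $h_2=t\|\cdot-x\|$. The subgradients of
$h_2$ have norm at most $t$.
\end{proof}

\section{Primal lower regular functions}\label{sec:plr}

Fix $\bar x\in E$ and $c,\delta>0$, and write $U:=B^\circ(\bar x;\rho)$, where
$\rho=\min\{\delta,1/c\}$. We first prove a one-sided statement, in which only
$g$ has to be primal lower regular.

\begin{lemm}\label{lem:one-sided}
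Let $f,g:E\to\Ri$ be proper, lower semicontinuous, and bounded below on $U$.
If $\bar x\in\plr_{c,\delta}g\cap\dom g$ and $\partial f\subset\partial g$ on
$U$, then
\begin{equation}\label{eq:one-sided}
    g(x)+f(\bar x)\le f(x)+g(\bar x),\quad\forall x\in U.
\end{equation}
\end{lemm}

\begin{proof}
After a translation and the addition of constants, $\bar x=0$ and $f,g\ge0$ on
$U$. It suffices to prove \eqref{eq:one-sided} at a point
$x_0\in U\cap\dom f$. Fix $r$ with $\|x_0\|<r<\rho$. Then $cr<1$, so
$$
    m_k:=k-1-cr(k+2)\to\infty\quad\text{as }k\to\infty.
$$
Let $k>0$ be so large that $m_k>0$ and $f(x_0)+k\|x_0\|<kr$. Put
$$
    F:=f+k\|\cdot\|,\qquad G:=g+k\|\cdot\|,\qquad
    X:=\{x\in rB_E:\ F(x)\le F(x_0)\}.
$$
The set $X$ is closed, hence complete, and contains $x_0$. Every $x\in X$
satisfies $k\|x\|\le F(x_0)<kr$, so it is interior to $rB_E$. Consequently all
$y\in E$ near $x$ with $F(y)<F(x)$ belong to $X$, and $|\nabla F|(x)$ is the
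same whether computed in $X$ or in $E$.

Let $x\in X$ have finite slope $s:=|\nabla F|(x)$, and let $t>s$.
Lemma~\ref{lem:subgr} provides $p\in\partial f(x)\subset\partial g(x)$ and
$q\in\partial(k\|\cdot\|)(x)$ with $\|p+q\|\le t$. In particular $g(x)$ is
finite and $\|p\|\le k+t$. Add the inequality \eqref{eq:plr} for $g$ to
$k\|y\|\ge k\|x\|+q(y-x)$, use these two bounds, and let $t\searrow s$. The
result is
\begin{equation}\label{eq:G}
    G(x)-G(y)\le s\|y-x\|+c(1+k+s)\|y-x\|^2,\quad\forall y\in U.
\end{equation}
Thus Theorem~\ref{thm:slope} applies on $X$ with $C=c(1+k)$. Since $F-G=f-g$
on $X$, it gives
\begin{equation}\label{eq:inf}
    f(x_0)-g(x_0)\ge\inf\{f(w)-g(w):\ w\in X,\ |\nabla F|(w)\le1\}.
\end{equation}

For each $w$ in \eqref{eq:inf}, the inequality \eqref{eq:G} with $x=w$ and
$y=0$ implies $g(w)+k\|w\|-g(0)\le\|w\|+c(k+2)r\|w\|$, that is,
$$
    g(w)+m_k\|w\|\le g(0).
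$$
Both terms on the left are nonnegative, so $g(w)\le g(0)$ and
$\|w\|\le g(0)/m_k$. Therefore
$$
    f(x_0)-g(x_0)\ge\inf\{f(w):\ \|w\|\le g(0)/m_k\}-g(0).
$$
As $k\to\infty$, the right hand side tends to $f(0)-g(0)$, because $f$ is
lower semicontinuous. Hence $g(x_0)$ and $f(0)$ are finite, and
\eqref{eq:one-sided} holds at $x_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Being lower semicontinuous, $f$ is bounded below on a small closed ball
centred at $\bar x$ and contained in $U$. By \eqref{eq:dense}, applied on this
ball at $\bar x$, the slope of $f$ is finite at some interior point $z$ of the
ball. Lemma~\ref{lem:subgr} with $h=0$ gives
$\partial f(z)=\partial g(z)\neq\varnothing$. So $f(z)$ and $g(z)$ are finite,
and \eqref{eq:plr} at $x=z$ shows that $f$ and $g$ are bounded below on $U$.

Since $\bar x\in\dom f$, Lemma~\ref{lem:one-sided} applies with $f$ and $g$
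interchanged:
$$
    f(x)+g(\bar x)\le g(x)+f(\bar x),\quad\forall x\in U.
$$
Taking $x=z$ we see that $\bar x\in\dom g$. Now Lemma~\ref{lem:one-sided}
applies as stated and gives the opposite inequality. Thus $f=g+a$ on $U$, with
$a:=f(\bar x)-g(\bar x)$.
\end{proof}

\begin{rem}\label{rem:sharp}
The radius $\rho$ is optimal for all $c,\delta>0$. Take $E=\R$, $\bar x=0$,
$$
    f(0)=g(0)=f(\rho)=0,\qquad g(\rho)=1/c,
$$
and $f=g=+\infty$ elsewhere. Both subdifferentials equal $\R$ at $0$ and at
$\rho$, and are empty at all other points. The inequality \eqref{eq:plr} needs
checking only if $\{x,y\}=\{0,\rho\}\subset B^\circ(0;\delta)$. In that case
$\rho=1/c$, so
$$
    p(y-x)-c(1+|p|)|y-x|^2\le-1/c,\quad\forall p\in\R,
$$
and \eqref{eq:plr} holds for both functions. The hypotheses of
Theorem~\ref{thm:main} are therefore satisfied, but $f-g$ takes different
values at $0$ and $\rho$.
\end{rem}

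\end{document}
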